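\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsfonts}
\usepackage[margin=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\ex}{\operatorname{ex}_{\circlearrowright}}
\newcommand{\Zn}{\mathbb{Z}_n}

\title[Crossing and Nested Pairs of Triangles]
{Crossing and Nested Pairs of Triangles in a Convex Polygon}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Two triangles on the vertices of a convex polygon form the configuration $S_3$ when they share exactly one vertex and the sides opposite that vertex cross. F\"uredi, Mubayi, O'Neill and Verstra\"ete found the maximum size of an $S_3$-free family of triangles on $n$ points for even $n$. They asked for a proof that the maximum is $(n-1)(n-2)/2+1$ for odd $n\ge5$, and for a description of the extremal families. We solve both parts of this problem. For odd $n\ge7$, there are exactly $5(n-5)/2$ extremal families up to rotation. We also study the configuration $S_2$, in which the two opposite sides are nested, and lower the upper bound for $S_2$-free families from $23n^2/64$ to $(n^2+n)/3$. The conjectured value $\lfloor n^2/4\rfloor-1$ remains open, but we show that it is asymptotically correct when every triangle has a side of length $o(n)$.
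\end{abstract}

\maketitle

\section{Introduction}

The objects studied here are families of triangles whose vertices are taken from a convex $n$-gon. We label the vertices clockwise by the elements of $\Zn$ and call them \textit{points}. A \textit{triangle} is a set of three points, and a \textit{family} is a set of triangles. Families are also known as $3$-uniform convex geometric hypergraphs. When $v,p,q,r,s$ are distinct points in clockwise order, we say that
\begin{itemize}
\item $\{v,p,r\}$ and $\{v,q,s\}$ form the \textit{crossing} configuration $S_3$; and
\item $\{v,p,s\}$ and $\{v,q,r\}$ form the \textit{nested} configuration $S_2$.
\end{itemize}
A family is \textit{$F$-free} when no two of its triangles form the configuration $F$, and $\ex(n,F)$ denotes the largest size of an $F$-free family on $n$ points.

F\"uredi, Mubayi, O'Neill and Verstra\"ete~\cite{bib:FMOV} proved that $\ex(n,S_3)=n(n-2)/2$ for even $n\ge4$. For odd $n\ge5$, they constructed $S_3$-free families of size $(n-1)(n-2)/2+1$, and they posed the problem of proving that this size is best possible and characterizing the extremal families~\cite[Problem~1.3]{bib:FMOV}. Our first two theorems solve this problem.

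\begin{theorem}\label{thm:value}
If $n\ge5$ is odd, then
\[
\ex(n,S_3)=\frac{(n-1)(n-2)}{2}+1.
\]
\end{theorem}

The extremal families are of three types, denoted $A_t$, $B_t$ and $C_t$ and defined in Section~\ref{subsec:canonical}. They have respectively zero, one and two triangles that use no side of the polygon.

\begin{theorem}\label{thm:extremal}
Let $n\ge5$ be odd. A family is $S_3$-free and has size $\ex(n,S_3)$ if and only if it is a rotation of one of the following:
\begin{enumerate}
\item $A_t$, where $3\le t\le n-2$;
\item $B_t$, where $4\le t\le n-2$; or
\item $C_t$, where $t$ is odd and $5\le t\le n-4$.
\end{enumerate}
No two of these families are rotations of each other. In particular, when $n\ge7$, there are $5(n-5)/2$ extremal families up to rotation.
\end{theorem}

Much less is known about the nested configuration. It is shown in~\cite{bib:FMOV} that
\[
\Bigl\lfloor\frac{n^2}{4}\Bigr\rfloor-1\le\ex(n,S_2)\le\frac{23}{64}\,n^2,
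\]
and it is conjectured there that the lower bound is exact for $n\ge5$. We do not settle this conjecture. However, we reduce the leading coefficient of the upper bound, which to our knowledge has not been improved before.

\begin{theorem}\label{thm:nested}
For every $n\ge3$, we have $\ex(n,S_2)<(n^2+n)/3$.
\end{theorem}

Every triangle in the construction for the lower bound contains two consecutive points. Our last theorem shows that this construction is asymptotically best possible among all families whose triangles have a short side.

\begin{theorem}\label{thm:short}
Let $n\ge3$ and $d\ge1$ be integers, and let $H$ be an $S_2$-free family on $n$ points. If each triangle of $H$ has two points at cyclic distance at most $d$, then
\[
|H|\le\frac{n^2}{4}+(4d+1)n.
\]
\end{theorem}

Section~\ref{sec:notation} reviews earlier work, fixes notation and presents the extremal families. In Section~\ref{sec:defects}, we measure how far a family is from the natural counting bound and prove Theorem~\ref{thm:value}. The proof of Theorem~\ref{thm:extremal} occupies Sections~\ref{sec:part-1} and~\ref{sec:part-2}. Section~\ref{sec:nested}, which does not depend on the three preceding sections, contains the proofs of Theorems~\ref{thm:nested} and~\ref{thm:short}. Section~\ref{sec:close} discusses what remains open.

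\section{Notation, Terminology, and Background}\label{sec:notation}

Two triangles on points in convex position can be placed in eight combinatorially different ways. Bra\ss~\cite{bib:Brass} showed that each of the eight extremal functions has order $n^2$ or $n^3$. Aronov, Dujmovi\'c, Morin, Ooms and da Silveira~\cite{bib:ADMOS} considered all $256$ sets of forbidden configurations. They determined $248$ of the extremal functions to within a logarithmic factor and reduced the other eight to Stein's tripod packing problem.

Exact values were the subject of~\cite{bib:FMOV}, where the names $S_2$ and $S_3$ originate. That paper gives exact formulas for five of the configurations. For a sixth, two triangles on the same side of a common edge, it gives an upper bound which Dam\'asdi and N.~Frankl showed to be asymptotically tight, and exact for $n\equiv6\pmod 9$. The remaining two configurations are $S_3$ and $S_2$. Our proofs do not rely on any of these results.

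We write $[m]$ for $\{1,2,\dots,m\}$. For distinct points $u$ and $v$, let $\ell(u,v)$ be the integer in $[n-1]$ with $v=u+\ell(u,v)$. The clockwise arc from $u$ to $v$ is denoted $[u,v]$ when it includes its ends and $(u,v)$ when it does not. Thus $(u,v)$ has $\ell(u,v)-1$ points.

Let $H$ be a family and let $v$ be a point. The \textit{link} of $v$ is the graph $G_v$ whose edges are the pairs $\{x,y\}$ with $\{v,x,y\}\in H$. Its vertices are ordered as $v+1,v+2,\dots,v-1$. The family $H$ is $S_3$-free exactly when no link has two crossing edges. It is $S_2$-free exactly when no link has two \textit{nested} edges, that is, edges $\{p,s\}$ and $\{q,r\}$ with $p<q<r<s$ in the order of that link.

\medskip
\noindent
\textbf{Convention.}\quad From here to the end of Section~\ref{sec:part-2}, the integer $n\ge5$ is odd and $m=n-4$.

\subsection{Types of Triangles}

A triangle is an \textit{ear}, a \textit{side triangle} or an \textit{inner triangle} according as it contains two, one or no sides of the polygon. There are $n$ ears, and inner triangles exist only when $n\ge7$. Each side triangle has the form
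\[
\{v,v+1,v+j+2\}\qquad\text{with } v\in\Zn \text{ and } j\in[m].
\]
We call $\{v,v+1\}$ its \textit{base} and $j$ its \textit{label}. For a family $H$, let $J_v$ be the set of labels of the side triangles in $H$ with base $\{v,v+1\}$.

Let $\Pi_v$ be the convex $(n-1)$-gon on the points other than $v$. Note that $\{v-1,v+1\}$ is a side of $\Pi_v$, and that a triangulation of $\Pi_v$ has $m$ diagonals. Only diagonals of $\Pi_v$ can cross in $G_v$. An ear gives no diagonal in any link. A side triangle gives a diagonal in the links of the two points of its base, and in no other link. An inner triangle gives a diagonal in the links of all three of its points.

\subsection{Natural Symmetries}

Rotations and reflections of the polygon preserve both configurations. The reflection we need is $\rho(x)=2-x$, which fixes $1$ and interchanges $0$ and $2$.

Let $R=\{3,4,\dots,n-1\}$. We partition $R$ into the \textit{blocks} $\{3,4\},\{5,6\},\dots,\{n-2,n-1\}$. For $v\in R$, the other point in the block of $v$ is denoted $v'$. The reflection $\rho$ maps blocks to blocks.

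\subsection{Canonical Families}\label{subsec:canonical}

For integers $3\le s\le t\le n-1$, let $H(s,t)$ consist of all ears, all triangles containing a block, the triangles $\{1,2,y\}$ with $3\le y\le s$, and the triangles $\{0,1,y\}$ with $t\le y\le n-1$. Define
\begin{align*}
A_t&=H(t,t) &&\text{for } 3\le t\le n-1,\\
B_t&=\bigl(H(t,t)-\{\{1,t,t'\}\}\bigr)\cup\{\{0,2,t\}\} &&\text{for } 4\le t\le n-2,\\
C_t&=\bigl(H(t,t+1)-\{\{1,t,t+1\}\}\bigr)\cup\{\{0,2,t\},\{0,2,t+1\}\} &&\text{for odd } t,\ 5\le t\le n-4.
\end{align*}
The family $A_{n-1}$ is the construction given in~\cite{bib:FMOV}. The rotation $x\mapsto x+2$ maps it to $A_3$.

\begin{proposition}\label{pro:canonical}
Each of $A_t$, $B_t$ and $C_t$ is $S_3$-free and has size $(n-1)(n-2)/2+1$. No two of the families listed in Theorem~\ref{thm:extremal} are rotations of each other.
\end{proposition}

\begin{proof}
Each family is obtained from some $H(s,t)$ by adding zero, one or two triangles $\{0,2,a\}$ with $s\le a\le t$ and deleting the corresponding triangles $\{1,a,a'\}$. We list the diagonals in each link.

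In $G_1$ they are $\{2,y\}$ with $y\le s$ and $\{y,0\}$ with $y\ge t$. In $G_0$ they are $\{1,y\}$ with $y\ge t$ and $\{2,a\}$ with $a\le t$. In $G_2$ they are $\{y,1\}$ with $y\le s$ and $\{a,0\}$ with $a\ge s$. None of these links has a crossing. For $v\in R$, every diagonal in $G_v$ contains $v'$, with the possible exception of $\{0,2\}$. Among the diagonals containing $v'$, only $\{v',1\}$ crosses $\{0,2\}$, and it has been deleted whenever $\{0,2\}$ is present.

In $H(s,t)$, we have $|J_0|+|J_1|=m-(t-s)$, and each of the $(n-3)/2$ blocks is the base of $m$ side triangles. Hence families of all three types have size
\[
n+\frac{m(n-3)}{2}+m=\frac{(n-1)(n-2)}{2}+1.
\]

The number of inner triangles determines the type. In $A_3$, there is no point $v$ for which both $J_{v-1}$ and $J_v$ are non-empty. In every other listed family, $v=1$ is the only such point, and $t=|J_1|+3$. This proves the last statement.
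\end{proof}

\section{Labels and Defects}\label{sec:defects}

In this section, we fix an $S_3$-free family $H$ and prove Theorem~\ref{thm:value}. Side triangles are controlled by their labels, while inner triangles are controlled by the loss they cause in a count of diagonals.

\begin{lemma}\label{lem:labels}
If $j\in J_v$ and $j^*\in J_{v-1}$, then $j<j^*$.
\end{lemma}

\begin{proof}
The two side triangles give the edges $\{v+1,v+j+2\}$ and $\{v+j^*+1,v-1\}$ of $G_v$. These edges cross when $j^*\le j$.
\end{proof}

For $j\in[m]$, let $M_j$ be the set of sides $\{v,v+1\}$ with $j\in J_v$. By Lemma~\ref{lem:labels}, the sides in $M_j$ are pairwise disjoint. Since $n$ is odd,
\begin{equation}\label{eq:matching}
|M_j|\le\frac{n-1}{2}.
\end{equation}

For each point $v$, extend the diagonals in $G_v$ to a triangulation of $\Pi_v$, and let $\Delta_v$ be its set of $m$ diagonals. A \textit{vacancy at $v$} is a pair $(v,e)$ where $e\in\Delta_v$ is not an edge of $G_v$. A \textit{defect} is either a vacancy or an inner triangle of $H$. We regard an inner triangle as a defect \textit{at} each of its three points. Each defect at $v$ then corresponds to one diagonal in $\Delta_v$, and the other $|J_{v-1}|+|J_v|$ diagonals in $\Delta_v$ come from side triangles.

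Let $h_1$ and $h_0$ be the numbers of side triangles and inner triangles in $H$. Let $z$ be the number of vacancies, and let $\delta=h_0+z$ be the number of defects. Counting diagonals gives $2h_1+3h_0+z=nm$, so
\begin{equation}\label{eq:count}
h_1+h_0=\frac{nm-\delta}{2}.
\end{equation}
With only $\delta\ge0$, this count yields $|H|\le n(n-2)/2$, the value found in~\cite{bib:FMOV} for even $n$. Our task is to show that $\delta\ge m$ for odd $n$.

Let $T=\{a,b,c\}$ be an inner triangle of $H$, with $a,b,c$ in clockwise order. Let $F(T)$ be the set consisting of
\begin{itemize}
\item the defects at $a$ whose diagonal in $\Delta_a$ has both ends in $[b,c]$;
\item the defects at $b$ whose diagonal in $\Delta_b$ has both ends in $[c,a]$; and
\item the defects at $c$ whose diagonal in $\Delta_c$ has both ends in $[a,b]$.
\end{itemize}

\begin{lemma}[Defect Lemma]\label{lem:defect}
The three items above contain $\ell(b,c)-1$, $\ell(c,a)-1$ and $\ell(a,b)-1$ defects, respectively. Furthermore, $|F(T)|=n-5=m-1$.
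\end{lemma}

\begin{proof}
Since $\{b,c\}\in\Delta_a$, the triangulation of $\Pi_a$ restricts to a triangulation of the polygon on $[b,c]$. Hence exactly $\ell(b,c)-1$ members of $\Delta_a$ have both ends in $[b,c]$, including $\{b,c\}$ itself. As $T$ is inner, the arc $[b,c]$ contains neither $a-1$ nor $a+1$. So none of these diagonals comes from a side triangle, and all of them correspond to defects. The same holds at $b$ and $c$, and the three numbers sum to $n-3$.

A defect occurring in two items, say the first two, is a triangle contained in both $\{a\}\cup[b,c]$ and $\{b\}\cup[c,a]$. It is therefore $T$. Since $T$ occurs in all three items, $|F(T)|=n-5$.
\end{proof}

We can now prove Theorem~\ref{thm:value}. If $H$ has no inner triangle, then~\eqref{eq:matching} gives $h_1+h_0\le m(n-1)/2$. If $H$ has an inner triangle, then $\delta\ge m-1$ by Lemma~\ref{lem:defect}. Both $n$ and $m$ are odd, so $\delta$ is odd by~\eqref{eq:count}. Hence $\delta\ge m$, and again $h_1+h_0\le m(n-1)/2$. In either case,
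\[
|H|\le n+\frac{m(n-1)}{2}=\frac{(n-1)(n-2)}{2}+1.
\]
Together with Proposition~\ref{pro:canonical}, this proves Theorem~\ref{thm:value}.

\section{Extremal Families: Part 1}\label{sec:part-1}

In this section and the next, $H$ is an $S_3$-free family of maximum size. By the preceding proof, $H$ contains all ears and
\begin{equation}\label{eq:extremal}
h_1+h_0=\frac{m(n-1)}{2},\qquad \delta=m.
\end{equation}
Our first goal is to locate the bases of the side triangles.

\begin{lemma}\label{lem:tight}
There is a label $j$ with $|M_j|=(n-1)/2$.
\end{lemma}

\begin{proof}
Suppose not. Then $h_1\le m(n-3)/2$, so~\eqref{eq:extremal} gives $h_0\ge m$ and hence $z=0$. Thus $n\ge7$, and for every $v$, all members of $\Delta_v$ are edges of $G_v$.

In the triangulation of $\Pi_v$, consider the face containing the side $\{v-1,v+1\}$. Write its third vertex as $v+k_v+2$, where $0\le k_v\le m$. The other two sides of this face show that
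\begin{enumerate}
\item every label in $J_v$ is at most $k_v$, and $k_v\in J_v$ unless $k_v=0$; and
\item every label in $J_{v-1}$ is at least $k_v+1$, and $k_v+1\in J_{v-1}$ unless $k_v=m$.
\end{enumerate}
In particular, $J_{v-1}$ and $J_v$ are never both empty. Since $n$ is odd, there is a point $v$ for which both are non-empty, and after a rotation we may take $v=1$. Then $1\le k_1\le m-1$. Setting $t=k_1+3$, we obtain
\begin{equation}\label{eq:two}
\{0,1,t\}\in H\quad\text{and}\quad\{1,2,t\}\in H,\qquad\text{where } 4\le t\le n-2.
\end{equation}
We show that~\eqref{eq:two} is incompatible with $z=0$. Both of these conditions are preserved by $\rho$, with $t$ replaced by $n+2-t$.

There is no triangle $\{0,1,y\}\in H$ with $3\le y<t$, since $\{y,0\}$ would cross $\{2,t\}$ in $G_1$. Therefore $\{1,2,t\}$ is a face of the triangulation of $\Pi_0$. It follows that $\{2,t\}\in\Delta_0$, so $\{0,2,t\}\in H$.

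\smallskip
\noindent\textit{Case 1:} Suppose $5\le t\le n-3$. In the triangulation of $\Pi_0$, the other face containing $\{2,t\}$ has a third vertex $y$ with $3\le y<t$. If $y\ge4$, then $\{0,2,y\}\in H$, and $\{y,0\}$ crosses $\{t,1\}$ in $G_2$. So $y=3$, and since $t\ge5$, we get $\{0,3,t\}\in H$. As $t\le n-3$, the reflected argument gives $\{2,n-1,t\}\in H$. But now $\{0,3\}$ and $\{n-1,2\}$ cross in $G_t$.

\smallskip
\noindent\textit{Case 2:} Suppose $t\in\{4,n-2\}$. Using $\rho$, we may assume $t=n-2$. A side triangle with base $\{n-1,0\}$ gives an edge $\{y,n-1\}$ of $G_0$ with $2\le y\le n-3$, and this edge crosses $\{1,n-2\}$. Hence $J_{n-1}=\emptyset$. By~(1), $k_{n-1}=0$, and then $1\in J_{n-2}$ by~(2). So $\{n-2,n-1,1\}\in H$. But now $\{n-1,1\}$ and $\{0,2\}$ cross in $G_{n-2}$.
\end{proof}

We say that $H$ is \textit{normalized} when the base of each of its side triangles is $\{0,1\}$, $\{1,2\}$ or a block. This property is preserved by $\rho$.

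\begin{lemma}\label{lem:normalize}
Some rotation of $H$ is normalized.
\end{lemma}

\begin{proof}
Take $j$ as in Lemma~\ref{lem:tight}, and let $u$ be the only point not covered by $M_j$. Consider a side $\{v,v+1\}$ that is not in $M_j$ and does not contain $u$. Then $j\in J_{v-1}\cap J_{v+1}$. By Lemma~\ref{lem:labels}, a label in $J_v$ would be both smaller and larger than $j$. So $J_v=\emptyset$.

We also have $j\in J_{u+1}\cap J_{u-2}$. Hence the labels in $J_u$ are larger than $j$, while those in $J_{u-1}$ are smaller than $j$. Applying Lemma~\ref{lem:labels} at $u$, we see that one of these two sets is empty. If $J_{u-1}=\emptyset$, rotate $u$ to $0$. Otherwise, rotate $u$ to $2$.
\end{proof}

From now on, $H$ is normalized. Set
\[
X=\{a:4\le a\le n-2,\ \{0,2,a\}\in H\}\qquad\text{and}\qquad g=m-|J_0|-|J_1|.
\]
Thus $g$ is the number of defects at the point $1$. Let $z_R$ be the number of vacancies at points of $R$, and let $h_R$ be the number of inner triangles of $H$ contained in $R$.

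\begin{lemma}\label{lem:three}
The following statements hold.
\begin{enumerate}
\item $z_R+h_R=|X|-2g$.
\item If $a\in X$, then every label in $J_1$ is at most $a-3$, every label in $J_0$ is at least $a-2$, and $\{1,a,a'\}\notin H$.
\item Either $|X|\le1$ and $g=0$, or $X$ consists of two consecutive points and $g=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
We count the $m(n-3)$ diagonals in the sets $\Delta_v$ with $v\in R$. A side triangle whose base is a block contributes two, and the other $m-g$ side triangles contribute none. An inner triangle contributes two, except that $h_R$ of them contribute three and $|X|$ of them contribute one. Therefore
\[
m(n-3)=2\bigl(h_1-(m-g)\bigr)+2h_0+h_R-|X|+z_R.
\]
The first statement now follows from~\eqref{eq:extremal}.

Let $a\in X$. A triangle $\{1,2,y\}$ with $a<y\le n-1$ would give an edge crossing $\{a,0\}$ in $G_2$. A triangle $\{0,1,y\}$ with $3\le y<a$ would give an edge crossing $\{2,a\}$ in $G_0$. The triangle $\{1,a,a'\}$ would give an edge crossing $\{0,2\}$ in $G_a$. This proves the second statement.

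The first statement gives $2g\le|X|$. When $X\neq\emptyset$, the second gives $g\ge\max X-\min X\ge|X|-1$. These inequalities imply the third statement.
\end{proof}

\section{Extremal Families: Part 2}\label{sec:part-2}

It remains to find the inner triangles of the normalized extremal family $H$. By Lemma~\ref{lem:defect} and~\eqref{eq:extremal}, each inner triangle $T\in H$ leaves exactly one defect outside $F(T)$. We compare the links of the two points in a block to turn this fact into a restriction on $T$.

\begin{lemma}[Block Lemma]\label{lem:block}
Let $T=\{a,b,c\}$ be an inner triangle of $H$, with $a,b,c$ in clockwise order and $a\in R$. Then $\ell(b,c)\in\{2,3\}$. Furthermore, if $\ell(b,c)=3$, then $\{a',b,c\}\in H$.
\end{lemma}

\begin{proof}
Let $k=\ell(b,c)-1$, so that $k\ge1$. Since $T$ is inner, $a'$ is not in $T$ or in $(b,c)$. Deleting the $k$ points of $(b,c)$ from $\Pi_{a'}$ leaves a polygon with $n-1-k$ vertices, including $a$, $b$ and $c$. A member of $\Delta_{a'}$ that has no end in $(b,c)$ and is different from $\{b,c\}$ is a diagonal of this smaller polygon. There are at most $m-k$ such members. Hence at least $k$ members of $\Delta_{a'}$ either have an end in $(b,c)$ or equal $\{b,c\}$.

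Let $e\in\Delta_{a'}$ have an end $y\in(b,c)$. If $e$ came from a side triangle, that triangle would be $\{a,a',y\}$, because $H$ is normalized. But then $\{a',y\}$ would cross $\{b,c\}$ in $G_a$. So $e$ corresponds to a defect at $a'$.

This defect is not in $F(T)$. Indeed, $F(T)$ contains no vacancy at $a'$. Also, a triangle of $F(T)$ containing $a'$ lies in $\{c\}\cup[a,b]$ when $a'=a+1$, and in $\{b\}\cup[c,a]$ when $a'=a-1$. In neither case does it contain $y$.

We have found at least $k-1$ defects outside $F(T)$, so $k\le2$. If $\{a',b,c\}\notin H$, then $\{b,c\}$ is either absent from $\Delta_{a'}$ or gives a vacancy at $a'$. In that event there are at least $k$ defects outside $F(T)$, so $k=1$.
\end{proof}

\begin{lemma}\label{lem:inner}
Every inner triangle of $H$ has the form $\{0,2,a\}$ with $a\in X$.
\end{lemma}

\begin{proof}
If an inner triangle is contained in $R$, then one of its three arcs has $0$, $1$ and $2$ in its interior. This contradicts Lemma~\ref{lem:block}. So it suffices to exclude an inner triangle $T=\{w,x,y\}$ with $w\in\{0,1,2\}$ and $3\le x<y\le n-1$. Applying Lemma~\ref{lem:block} at $y$ and at $x$, we see that every such triangle in $H$ satisfies
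\begin{equation}\label{eq:near}
\ell(w,x)\in\{2,3\}\qquad\text{and}\qquad\ell(y,w)\in\{2,3\}.
\end{equation}

Suppose that $\ell(y,w)=3$. Then $T^*=\{w,x',y\}$ belongs to $H$ by Lemma~\ref{lem:block}. The points $w$ and $y$ are not consecutive, and they cannot both be next to $x'$, since $x$ is next to $x'$. So $T^*$ is not an ear. Neither $\{w,x'\}$ nor $\{x',y\}$ is a permitted base in a normalized family, so $T^*$ is inner. Applying~\eqref{eq:near} to $T$ and $T^*$ gives $\{x,x'\}=\{w+2,w+3\}$. This set is a block only when $w=1$. But then $T$ and $T^*$ are two defects at $1$, whereas $g\le1$ by Lemma~\ref{lem:three}.

Hence $\ell(y,w)=2$, and the reflected argument gives $\ell(w,x)=2$. Since $x,y\in R$, this forces $T=\{1,3,n-1\}$. By Lemma~\ref{lem:defect}, there are now at least $\ell(3,n-1)-1=n-5\ge2$ defects at $1$. This again contradicts $g\le1$.
\end{proof}

We are ready to finish the proof of Theorem~\ref{thm:extremal}. By Lemma~\ref{lem:inner}, $h_R=0$, so $z_R=|X|-2g$. For each block $\{v,v+1\}$, the number of defects at $v$ and the number of defects at $v+1$ are both equal to $m-|J_v|$. Lemma~\ref{lem:three} leaves three cases.

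\smallskip
\noindent\textit{Case 1:} Suppose $X=\emptyset$. Then $g=z_R=0$. There are no defects at points of $R$, so $H$ contains every triangle that contains a block. By Lemma~\ref{lem:labels}, $J_1$ is an initial segment of $[m]$ and $J_0$ is its complement. Hence $H=A_t$ with $t=|J_1|+3$. If $t=n-1$, then $H$ is a rotation of $A_3$.

\smallskip
\noindent\textit{Case 2:} Suppose $X=\{t\}$. Then $g=0$ and $z_R=1$. The defects at points of $R$ are the triangle $\{0,2,t\}$ and one vacancy, which must be at $t'$. So exactly one triangle containing a block is missing from $H$. By Lemma~\ref{lem:three}, that triangle is $\{1,t,t'\}$, while $J_1=[t-3]$ and $J_0=\{t-2,\dots,m\}$. Hence $H=B_t$.

\smallskip
\noindent\textit{Case 3:} Suppose $X=\{t,t+1\}$. Then $g=1$ and $z_R=0$. There is one defect at $t$, one at $t+1$, and none at any other point of $R$. So $\{t,t+1\}$ is a block, which means that $t$ is odd and $5\le t\le n-4$. The only missing triangle containing a block is $\{1,t,t+1\}$. By Lemma~\ref{lem:three}, $J_1=[t-3]$ and $J_0=\{t-1,\dots,m\}$. Hence $H=C_t$.

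\smallskip
Proposition~\ref{pro:canonical} supplies the converse and shows that the listed families are different up to rotation. For $n\ge7$, their number is $(n-4)+(n-5)+(n-7)/2=5(n-5)/2$. This proves Theorem~\ref{thm:extremal}.

\section{Families Without a Nested Pair}\label{sec:nested}

Now let $n\ge3$ have either parity, and let $H$ be an $S_2$-free family. Define a digraph $D$ on $\Zn$ as follows. For each triangle $\{a,b,c\}\in H$ with $a,b,c$ in clockwise order, $D$ contains the three arrows $a\to b$, $b\to c$ and $c\to a$.

The first lemma is a cyclic form of the observation that connects tripod packing with the triangle removal lemma; see~\cite{bib:ADMOS,bib:GowLon} for that problem. In tripod packing, two triples cannot agree in two coordinates. No such restriction is needed here.

\begin{lemma}\label{lem:clockwise}
If $a,b,c$ are in clockwise order and $D$ contains $a\to b$, $b\to c$ and $c\to a$, then $\{a,b,c\}\in H$.
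\end{lemma}

\begin{proof}
There are points $c^*\in(b,a)$, $a^*\in(c,b)$ and $b^*\in(a,c)$ such that $H$ contains $\{a,b,c^*\}$, $\{a^*,b,c\}$ and $\{a,b^*,c\}$. Suppose that $\{a,b,c\}\notin H$. Then $a^*\neq a$, $b^*\neq b$ and $c^*\neq c$. Say that $c^*$ is \textit{early} if it lies in $(b,c)$ and \textit{late} if it lies in $(c,a)$. In the same way, each of $a^*$ and $b^*$ is early or late according as it comes before or after the corresponding unstarred point on its arc.

The link $G_a$ contains $\{b,c^*\}$ and $\{b^*,c\}$. If $b^*$ and $c^*$ are both late, then $b<b^*<c<c^*$ in the order of $G_a$. If both are early, then $b^*<b<c^*<c$. Either way the two edges are nested, so one of $b^*$ and $c^*$ is early and the other is late. The links $G_b$ and $G_c$ give the same conclusion for $c^*,a^*$ and for $a^*,b^*$. These three conclusions cannot all hold.
\end{proof}

\subsection{Cuts and Forward Arrows}

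A \textit{cut} is one of the $n$ linear orders $u<u+1<\dots<u+n-1$ on the points. Given a cut, an arrow $x\to y$ of $D$ is \textit{forward} when $x<y$. For each point $y$, let
\[
P_y=\{\langle x,z\rangle: x<y<z\text{ and }\{x,y,z\}\in H\}.
\]
In the order of $G_y$, the points larger than $y$ precede the points smaller than $y$. So two members $\langle x,z\rangle$ and $\langle x^*,z^*\rangle$ of $P_y$ with $x<x^*$ and $z^*<z$ would give nested edges. It follows that $P_y$ is a chain in the coordinatewise order.

\begin{lemma}\label{lem:forward}
For every cut, $D$ has at least $|H|$ forward arrows.
\end{lemma}

\begin{proof}
We assign a forward arrow to each triangle $\{x,y,z\}\in H$ with $x<y<z$. If $z$ is the least point with $\langle x,z\rangle\in P_y$, the triangle receives its \textit{left} arrow $x\to y$. Otherwise, it receives its \textit{right} arrow $y\to z$. We show that this assignment is one-to-one.

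By definition, no two triangles receive the same left arrow. Suppose that $\{x,y,z\}$ and $\{x^*,y,z\}$ with $x<x^*$ both receive $y\to z$. Then $\langle x^*,z^*\rangle\in P_y$ for some $z^*<z$. This pair is incomparable with $\langle x,z\rangle$, which is impossible.

Finally, suppose that $u\to v$ is received as the left arrow of $\{u,v,z\}$ and as the right arrow of $\{x,u,v\}$. Then $\{x,u,w\}\in H$ for some $w$ with $u<w<v$. In the order of $G_u$ we have $w<v<z<x$, so the edges $\{w,x\}$ and $\{v,z\}$ are nested. This contradiction completes the proof.
\end{proof}

To prove Theorem~\ref{thm:nested}, we sum Lemma~\ref{lem:forward} over all cuts. A similar average is used in~\cite{bib:ABR} for the inversions in the rotations of a permutation.

An arrow $u\to v$ is forward in exactly $n-\ell(u,v)$ cuts. This is one more than the number of points $w$ for which $u,v,w$ are in clockwise order. For any triangle $T=\{a,b,c\}$ with $a,b,c$ in clockwise order, let $e(T)$ be the number of arrows of $D$ among $a\to b$, $b\to c$ and $c\to a$. By Lemma~\ref{lem:clockwise}, $e(T)\le2$ unless $T\in H$. Summing over all $\binom n3$ triangles, we obtain
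\[
n|H|\le\sum_{u\to v\in D}\bigl(n-\ell(u,v)\bigr)=|D|+\sum_{T}e(T)\le|D|+2\binom{n}{3}+|H|.
\]
No arrow has the form $u\to u-1$, so $|D|\le n(n-2)<(n-1)^2$. Dividing by $n-1$ gives
\[
|H|<(n-1)+\frac{n(n-2)}{3}<\frac{n^2+n}{3}.
\]
This proves Theorem~\ref{thm:nested}.

\subsection{Triangles with a Short Side}

The proof of Theorem~\ref{thm:short} is modeled on the familiar proof of Mantel's theorem that begins with a largest independent set. We first recall the standard bound on the size of a graph without nested edges (see~\cite{bib:HeaRos}). Two edges $\{v+i,v+j\}$ of $G_v$, with $i,j\in[n-1]$, cannot have the same sum $i+j$, since they would be nested. Hence every point lies in at most $2n-5$ triangles of $H$. This already proves the theorem when $n\le2d+1$, so we assume $n>2d+1$.

For a point $u$, let $W(u)=[u-d,u+d]$. A point $v\notin W(u)$ \textit{covers} $u$ if $H$ contains a triangle $\{v,p,q\}$ with $v,p,q$ in clockwise order and $W(u)\subseteq(p,q)$. Let $N(u)$ be the set of points outside $W(u)$ that do not cover $u$. Since no link has nested edges, we have the following property.
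\begin{equation}\label{eq:free}
\text{If $v\notin W(u)$ and some edge of $G_v$ is contained in $W(u)$, then $v\in N(u)$.}
\end{equation}

Choose $u$ so that $\nu=|N(u)|$ is as large as possible, and use the cut that starts at $u$. At most $(2d+1)(2n-5)$ triangles of $H$ meet $W(u)$. Let $H^*$ consist of the other triangles, and consider $\{x,y,z\}\in H^*$ with $x<y<z$. The point $y$ covers $u$, so there are at most $n-2d-1-\nu$ possibilities for $y$.

The arc from $z$ to $x$ has $W(u)$ in its interior, so $\ell(z,x)>d$. The hypothesis of the theorem therefore gives $\ell(x,y)\le d$ or $\ell(y,z)\le d$. Thus one of $x$ and $z$ lies in $W(y)$. By~\eqref{eq:free}, the other lies in $W(y)\cup N(y)$.

For a fixed $y$, the pairs $\langle x,z\rangle$ arising from $H^*$ consequently involve at most $\nu+2d$ points altogether. These pairs form a chain. The first pair involves two points, and each later pair involves a point not used before. So there are at most $\nu+2d-1$ such pairs, and
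\[
|H^*|\le(n-2d-1-\nu)(\nu+2d-1)\le\frac{(n-2)^2}{4}.
\]
It follows that
\[
|H|\le\frac{(n-2)^2}{4}+(2d+1)(2n-5)\le\frac{n^2}{4}+(4d+1)n,
\]
which proves Theorem~\ref{thm:short}.

\section{Closing Remarks}\label{sec:close}

Theorem~\ref{thm:value} and the result of~\cite{bib:FMOV} for even $n$ determine $\ex(n,S_3)$ for all $n\ge4$. The nested configuration is the only one of the eight for which the leading coefficient is unknown. Our results give
\[
\Bigl\lfloor\frac{n^2}{4}\Bigr\rfloor-1\le\ex(n,S_2)<\frac{n^2+n}{3},
\]
where the lower bound is that of~\cite{bib:FMOV}.

Theorem~\ref{thm:short} restricts the form of a possible counterexample to the conjecture. Fix $\varepsilon>0$, let $n$ be large, and suppose that an $S_2$-free family has $(1/4+\varepsilon)n^2$ triangles. Apply the theorem with $d=\lfloor\varepsilon n/10\rfloor$ to the triangles that have two points at cyclic distance at most $d$. It follows that at least $\varepsilon n^2/2$ triangles in the family have all three cyclic distances larger than $\varepsilon n/10$.

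On the other hand, Lemmas~\ref{lem:clockwise} and~\ref{lem:forward} alone do not suffice to reach the coefficient $1/4$. The digraph of all arrows $u\to v$ with $\ell(u,v)<n/3$ has no clockwise triangle, yet it has $(5/18+o(1))n^2$ forward arrows in every cut. A proof of the conjecture along these lines must use further properties of the digraphs that arise from $S_2$-free families.

\end{document}
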